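# The random Schrödinger operator of the VRJP on resistance spaces: a sharp invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapenne and Sabot found the scaling limit, on discretised circles, of the Green function of the random operator $H_\beta$ associated with the vertex reinforced jump process (VRJP). We treat arbitrary finite networks whose resistance metrics converge to a compact space. The Green function converges uniformly in law to a continuous positive kernel if and only if the Gaussian free fields converge uniformly in law. The limit depends only on the limiting metric space. This constructs the continuum operator on every compact metric graph and on fractals such as the Sierpiński gasket. The main tool is an exact diffusion, with temperature as time, whose marginals are the $H^{2|2}$ measures.

## 1. Introduction

### The model

A *network* is a finite connected graph $V$ with conductances $W_e>0$. For an edge $e=ab$ put $\nabla_e f=f_b-f_a$. Let $\mathcal E(f,h)=\sum_eW_e\nabla_ef\,\nabla_eh$ and $\mathcal E(f)=\mathcal E(f,f)$, and let $R$ be the effective resistance metric. Given a root $o$, the *free field* $\varphi$ is the centred Gaussian field with covariance
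$$g(x,y)=\tfrac12\big(R(o,x)+R(o,y)-R(x,y)\big).\tag{1}$$

Following [STZ], let $H=\operatorname{diag}(2\beta)-W$, where $\beta$ has density
$$(2/\pi)^{|V|/2}\,\mathbf 1_{H>0}\;e^{-\langle 1,H1\rangle/2}(\det H)^{-1/2}.$$
Put $G=H^{-1}$, $\psi=G(o,\cdot)/G(o,o)$ and $u=\log\psi$. Then $u$ is the $H^{2|2}$ field. After a time change, the VRJP started at $o$ is the mixture over $u$ of the Markov processes with rates $\frac12W_{ab}e^{u_b-u_a}$ [ST].

### Previous results

- Rapenne and Sabot [RS, Theorems 2 and 3] proved that $G$ converges uniformly in law on discretised circles, and constructed the limiting operator. They also obtained a kernel on the line, the density of states, and Dufresne-type identities. They asked for continuum operators on spaces that are not one-dimensional.
- Lupu, Sabot and Tarrès [LST] had found the limit of $u$ and of the VRJP on the line. Andriopoulos and Archer [AA] treated the related edge-reinforced walk on critical trees.
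- Huang, Wang and Zeng [HWZ] obtained a continuum limit, as a random measure, on the Dyson hierarchical lattice.
- Disertori, Merkl and Rolles [DMR] studied the random effective weights produced by subdividing edges.

These limit theorems rely on independent edge variables or on an exact hierarchical recursion. I know of no earlier scaling limit for general metric graphs or for the gasket, and of no general convergence criterion.

### Main theorem

Let $(V_n,R_n,o_n)$ be rooted networks converging in the Gromov–Hausdorff sense to a compact space $(X,R,o)$. Embed them all isometrically in a compact metric space $Z$ of diameter $D$, so that $V_n\to X$ in Hausdorff distance and $o_n\to o$. There is no assumption on degrees or on individual conductances.

For $f_n:V_n\to\mathbb R$ and $f\in C(X)$, write $f_n\rightrightarrows f$ if $f_n(x_n)\to f(x)$ whenever $x_n\to x$. This is Hausdorff convergence of the graphs of the functions. *Uniform convergence in law* means convergence in law of these graphs. We use the same terms for kernels. Write $\|\cdot\|$ for the supremum norm, and put
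$$[f]_\delta=\max_{R(x,y)\le\delta}|f(x)-f(y)|,\qquad\omega_n(\delta)=\mathbb E[\varphi_n]_\delta,\qquad \omega=\sup_n\omega_n .$$
Our condition is
$$\lim_{\delta\to0}\omega(\delta)=0.\tag{G}$$
Since $g_n\rightrightarrows g$, Gaussian concentration shows that (G) is equivalent to uniform convergence in law of $\varphi_n$ to a continuous field.

To describe the limit, define for a symmetric kernel $k$ on a network
$$\mathcal E[k](f,h)=\sum_{e=ab}W_e\,k(a,b)\nabla_ef\,\nabla_eh .$$
Section 6 defines these forms intrinsically on $X$. In both settings, for a function $v$ put $\mathcal E^v=\mathcal E[e^v\otimes e^v]$. Let $R^v$ be its resistance metric and $g^v_x=g^v(x,\cdot)$ its Green function killed at $o$. Define
$$\Theta(\theta,r)=\int_0^\infty s\,e^{-s\cosh(\theta/2)-rs^2/8}\,ds,$$
$$\kappa_{t,v}(a,b)=e^{2v_a+2v_b}\,\Theta\big(v_b-v_a,\;te^{v_a+v_b}R^v(a,b)\big),\qquad A_{t,v}(x,y)=\mathcal E[\kappa_{t,v}](g^v_x,g^v_y).$$
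The function $\Theta$ is smooth on $\mathbb R\times[0,\infty)$, and $0<\Theta\le\Theta(0,0)=1$.

**Theorem 1.** *The following are equivalent.*

*(a) Condition (G) holds.*

*(b) $u_n$ converges uniformly in law to a continuous random function $U$ on $X$.*

*(c) $G_n$ converges uniformly in law to a continuous, strictly positive random kernel $\mathcal G$ on $X^2$.*

*In that case the law of $U$ depends only on $(X,R,o)$, and the law of $\mathcal G$ only on $(X,R)$. They are given as follows. Put $U^k_0=0$. Given $U^k_j=v$, put*
$$U^k_{j+1}(x)=v(x)+k^{-1/2}\eta(x)-\tfrac1{2k}A_{j/k,v}(x,x),\tag{2}$$
*where $\eta$ is a continuous centred Gaussian field with covariance $A_{j/k,v}$. Then $U^k_k\to U$ in law in $C(X)$. With $\gamma\sim\mathrm{Gamma}(\frac12,1)$ independent of $U$,*
$$\mathcal G(x,y)=e^{U(x)+U(y)}\Big(g^U(x,y)+\frac1{2\gamma}\Big).\tag{3}$$

**Corollary 2.** *Assume (G). Let $(\mathcal E,\mathcal F)$ be the resistance form of $X$, and let $m$ be a probability measure of full support on $X$.*

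1. *The form $Q(f)=\mathcal E^U(e^{-U}f)+2\gamma f(o)^2$ on $e^U\mathcal F$ defines a positive self-adjoint operator $\mathcal H$ on $L^2(m)$, whose inverse has kernel $\mathcal G$. Its eigenvalues $E_1\le E_2\le\cdots$ satisfy*
$$e^{-2\operatorname{osc}U}\lambda_j\le E_j\le e^{2\operatorname{osc}U}\lambda_{j+1},$$
*where $0=\lambda_1\le\lambda_2\le\cdots$ are those of $\mathcal E$ on $L^2(m)$.*
2. *If probability measures $m_n$ of full support on $V_n$ converge weakly to $m$, the eigenvalues of $m_n^{-1}H_n$ converge jointly in law to $(E_j)$.*
3. *For every finite positive measure $\nu$ on $X$, $\iint\mathcal G\,d\nu\,d\nu$ has the law of $\nu(X)^2/(2\gamma)$.*
4. *Suppose the uniform measures on $V_n$ converge weakly to $m$. Then the time-changed VRJP, sped up by $2|V_n|$, converges in law in the Skorokhod space of $Z$-valued paths. The limit is the mixture over $U$ of the Markov processes associated with $\mathcal E^U$ on $L^2(e^{2U}m)$.*

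### Examples

By Dudley's bound, (G) holds if each $V_n$ can be covered by $\exp(Cr^{-\alpha})$ balls of radius $r$, with $C$ and $\alpha<1$ independent of $n$ and $r$.

**Resistance spaces.** By definition, each finite subset of a resistance metric space is a network [K]. So Theorem 1 constructs $\mathcal G$ on every compact resistance space with a continuous free field: take finite subsets that become dense.

**Metric graphs.** Any compact connected metric graph may be subdivided arbitrarily, with mesh tending to zero and conductance equal to inverse length. On a circle, uniqueness of the limit identifies $\mathcal G$ with the kernel of [RS].

**The gasket.** The level-$n$ Sierpiński graphs with $W=(5/3)^n$ are subsets of the gasket in its resistance metric, and the covering numbers are polynomial [K]. This answers the question of [RS] on a space of Hausdorff dimension $\log3/\log2$.

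**Thin tori.** Take $\mathbb Z_n\times\mathbb Z_\ell$ with $W=n/\ell$ and $3\le\ell=o(n/\log n)$. The free field is the sum of the free field of $\mathbb Z_n$ with conductance $n$ and an independent transversal field. By Fourier expansion, the latter has variance $O((\ell/n)\log\ell)$. So the networks converge to the circle of length one, and a union bound gives (G) if $\ell=o(n/\log^2n)$.

Conversely, an $\ell\times\ell$ box has vanishing diameter. It contains order $\ell$ points at mutual resistance at least $c(\ell/n)\log\ell$. By Sudakov's inequality, (G) therefore forces $\ell=o(n/\log^2n)$. Thus $G_n$ converges uniformly in law to the circle kernel exactly when $\ell=o(n/\log^2n)$.

We do not treat non-compact limits. Euclidean domains of dimension at least two are not resistance spaces, and the question of [RS] is not answered for them here.

The standard Gaussian results we use (concentration and the inequalities of Sudakov and Dudley) can be found in [LT].

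## 2. Facts on finite networks

We use two published results.

**(F1)** [STZ, Theorem 3]. The variable $\gamma=1/(2G(o,o))$ is $\mathrm{Gamma}(\frac12,1)$ and independent of $u$. On $\{u_o=0\}$, the field $u$ has density
$$(2\pi)^{-(|V|-1)/2}\,e^{-\sum_eW_e(\cosh\nabla_eu-1)-\sum_xu_x}\Big(\sum_T\prod_{ab\in T}W_{ab}e^{u_a+u_b}\Big)^{1/2},$$
where $T$ runs over spanning trees.

**(F2)** [SZ, Lemma 5]. Let $\emptyset\ne S\subset V$. The law of $\beta_{S^c}$ depends only on the conductances inside $S^c$ and on the sums $\sum_{s\in S}W_{xs}$ for $x\notin S$. Given $\beta_{S^c}$, the Schur complement $(G_{S,S})^{-1}$ has the law of the operator $H$ of the network on $S$ with conductances
$$\check W_{ab}=W_{ab}+\big(W_{S,S^c}(H_{S^c,S^c})^{-1}W_{S^c,S}\big)_{ab},\qquad a\ne b .$$

Write $\mathbb E_o$ to indicate the root. By (F1), moving the root from $o$ to $z$ multiplies the law of $u$ modulo constants by $e^{u_z-u_o}$. Hence
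$$\mathbb E_o\Phi(\psi)=\mathbb E_z\Phi(\psi)\quad\text{for }\Phi\text{ homogeneous of degree one.}\tag{4}$$
In particular $\mathbb E_o\psi_z=1$. The tree sum is affine in $W_e$ with nonnegative coefficients. Differentiating the total mass in $W_e$ therefore gives
$$\mathbb E_o[\cosh\nabla_eu-1]\le 1/(2W_e).\tag{5}$$

For any positive function $\pi$,
$$\langle\pi f,H\pi f\rangle=\mathcal E^{\log\pi}(f)+\sum_x\pi_x(H\pi)_xf_x^2.\tag{6}$$
Since $H\psi=2\gamma\delta_o$, this gives
$$G(x,y)=e^{u_x+u_y}\big(g^u(x,y)+1/(2\gamma)\big).\tag{7}$$

For $s\in S$, let $p_s$ solve $Hp_s=0$ off $S$, with $p_s=\delta_s$ on $S$. These functions are nonnegative and $\beta_{S^c}$-measurable, and they do not involve the conductances inside $S$. If $o\in S$, then $\psi=\sum_s\psi_sp_s$.

Suppose $\pi>0$ and $H\pi=0$ off $S$. Minimising (6) over the values of $f$ off $S$ shows that
$$\text{the trace on }S\text{ of the network }(W_{ab}\pi_a\pi_b)\text{ is }(\check W_{ab}\pi_a\pi_b).\tag{8}$$
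Here the *trace* is the network on $S$ with the same effective resistances.

Finally, take $S=\{a,b\}$, root $a$, and $w=\check W_{ab}$. By (F1) and (F2), the conditional density of $u_b$ given $\beta_{S^c}$ is
$$e^{-\theta/2}\rho_w(\theta),\qquad\rho_w(\theta)=\sqrt{w/2\pi}\;e^{-w(\cosh\theta-1)}.\tag{9}$$
So $\psi_b$ is conditionally inverse Gaussian, with mean $1$ and variance $1/w$. By (8), $1/w=\pi_a\pi_bR^{\log\pi}(a,b)$ for every $\pi$ as above.

## 3. An exact diffusion in the temperature

Fix a network. Let $\sigma_{t,v}(x)$ be the vector, indexed by edges, with entries
$$\sigma_{t,v}(x)_e=\sqrt{W_e\,\kappa_{t,v}(e)}\;\nabla_eg^v_x .$$
Thus $A_{t,v}(x,y)=\sigma_{t,v}(x)\cdot\sigma_{t,v}(y)$. Let $B$ consist of one independent Brownian motion per edge, and consider
$$d\xi_t(x)=\sigma_{t,\xi_t}(x)\cdot dB_t-\tfrac12|\sigma_{t,\xi_t}(x)|^2dt,\qquad\xi_0=0.\tag{10}$$

The coefficients are smooth. A unit current has size at most one on each edge, so $\sigma_{t,v}(x)_e^2\le1/W_e$. Hence (10) has a unique global solution, and each $e^{\xi_t(x)}$ is a martingale.

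**Proposition 3.** *For $t>0$, $\xi_t$ has the law of the field $u$ of the network with conductances $W/t$.*

Poudevigne [P] constructed a martingale coupling in the weights by conditioning outside two vertices, and we borrow that conditioning. What we need in addition is the explicit generator. The flow (10) differs from the Brownian interpolation reviewed in [S], which uses one Brownian motion per vertex to sample $\beta$ for a given $W$.

*Proof.* **Step 1: a one-dimensional identity.** Put $K_w(\theta)=\rho_w(\theta)\Theta(\theta,1/w)/(2w^2)$. We claim that
$$-\partial_w\rho_w=K_w''-K_w/4.\tag{11}$$
(This is in the spirit of Dupire's local volatility formula.) Put $z=2\cosh(\theta/2)$. The substitution $s=2w(y-z)$ in $\Theta$ gives
$$K_w=2\sqrt{w/2\pi}\,e^{2w}J(z),\qquad J(z)=\int_z^\infty(y-z)e^{-wy^2/2}dy .$$
On functions of $z$,
$$\partial_\theta^2-\tfrac14=\tfrac14\big((z^2-4)\partial_z^2+z\partial_z-1\big).$$
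Also $J''=e^{-wz^2/2}$ and $zJ'-J=-e^{-wz^2/2}/w$. Thus the right side of (11) equals
$$\tfrac12\rho_w\,(z^2-4-1/w)=\rho_w\big(\cosh\theta-1-1/(2w)\big)=-\partial_w\rho_w .$$

**Step 2: differentiating in one weight.** Let $F\in C_c^\infty(\mathbb R^{V\setminus o})$ and $\Phi(\pi)=\pi_oF(\log(\pi/\pi_o))$. Fix $e=ab$ and $S=\{a,b\}$. Put
$$\pi^\theta=e^{-\theta/2}p_a+e^{\theta/2}p_b,\qquad q(\theta)=\Phi(\pi^\theta).$$
By (4) and (9),
$$\mathbb E_oF(u)=\mathbb E_a\Phi(\psi)=\mathbb E\int q\,\rho_w\,d\theta .$$
The law of $\beta_{S^c}$ and the function $q$ do not depend on $W_e$, and $\partial w/\partial W_e=1$.

The functions $q,q',q''$ are bounded by $C\cosh(\theta/2)(p_a+p_b)(o)$. Moreover $\mathbb E(p_a+p_b)(o)=\mathbb E_a\psi_o=1$ and $\int\cosh(\theta/2)|\partial_w\rho_w|\,d\theta\le1/w\le1/W_e$. We may therefore differentiate under the expectation, use (11), and integrate by parts:
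$$-\partial_{W_e}\mathbb E_oF(u)=\mathbb E\int(q''-q/4)K_w\,d\theta.\tag{12}$$

Since $\partial_\theta^2\pi^\theta=\pi^\theta/4$, Euler's identity gives
$$q''-q/4=D^2\Phi(\pi^\theta)[\partial_\theta\pi^\theta,\partial_\theta\pi^\theta].$$
For any positive $\pi$, let $j^\pi$ be $\mathcal E^{\log\pi}$-harmonic off $S$, with values $-\frac12$ at $a$ and $\frac12$ at $b$. Both $\pi^\theta$ and $\partial_\theta\pi^\theta$ are annihilated by $H$ off $S$, so $\partial_\theta\pi^\theta=\pi^\theta j^{\pi^\theta}$. Define
$$\Psi(\pi)=\tfrac12r^2\,\Theta(\nabla_e\log\pi,r)\,D^2\Phi(\pi)[\pi j^\pi,\pi j^\pi],\qquad r=\pi_a\pi_bR^{\log\pi}(a,b).$$
This function is homogeneous of degree one, and $|\Psi(\pi)|\le C\pi_o$. At $\pi=\pi^\theta$ we have $r=1/w$. So the right side of (12) is
$$\mathbb E\int\Psi(\pi^\theta)\rho_w\,d\theta=\mathbb E_a\Psi(\psi)=\mathbb E_o\Psi(\psi).$$

Put $h_x=\nabla_eg^u_x=g^u(x,b)-g^u(x,a)$. Then $h_o=0$, and $j^\psi-h/R^u(a,b)$ is constant. That constant does not contribute, because $D^2\Phi(\psi)[\psi,\cdot]=0$. Differentiating $\Phi(\psi(1+sh))=F(u+\log(1+sh))$ twice at $s=0$, we obtain
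$$-\partial_{W_e}\mathbb E_oF(u)=\tfrac12\mathbb E_o\Big[\kappa_{1,u}(e)\Big(\sum_{x,y}h_xh_y\,\partial_x\partial_yF-\sum_xh_x^2\,\partial_xF\Big)\Big].$$

**Step 3: the forward equation.** Replacing $W$ by $W/t$ multiplies $h$ and $R^u$ by $t$. Let $\mu_t$ be the law of $u$ for the weights $W/t$. The chain rule gives
$$\frac d{dt}\int F\,d\mu_t=\frac12\int\Big(\sum_{x,y}A_{t,v}(x,y)\partial_x\partial_yF-\sum_xA_{t,v}(x,x)\partial_xF\Big)\mu_t(dv).$$
This is the forward equation of (10). By (5), $\mu_t\to\delta_0$ as $t\to0$.

The superposition principle [F, Theorem 2.6] states that a weakly continuous probability solution of a forward equation with bounded coefficients is the family of marginals of a solution of the associated martingale problem. Uniqueness for (10) finishes the proof. ∎

## 4. Estimates independent of the number of vertices

For $\lambda\in\mathbb R^V$ put $|\lambda|_g^2=\sum_{x,y}\lambda_x\lambda_yg(x,y)$ and $\sigma_{t,v}(\lambda)=\sum_x\lambda_x\sigma_{t,v}(x)$.

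**Lemma 4.** *Suppose the network has diameter at most $D$. For $\|v\|,\|v'\|\le L$ and $t,t'\in[0,1]$,*
$$|\sigma_{t,v}(\lambda)|\le e^{2L}|\lambda|_g,\qquad|\sigma_{t,v}(\lambda)-\sigma_{t',v'}(\lambda)|\le C_{L,D}\big(|t-t'|+\|v-v'\|\big)|\lambda|_g .$$

*Proof.* The function $f^v=\sum_x\lambda_xg^v_x$ satisfies $\mathcal E^v(f^v,h)=\lambda\cdot h$ whenever $h_o=0$. Hence
$$\mathcal E^v(f^v)=\sup_{h_o=0}\big(2\lambda\cdot h-\mathcal E^v(h)\big)\le e^{2L}|\lambda|_g^2 .$$
The first bound follows because $\kappa_{t,v}\le e^{2L}\,e^v\otimes e^v$.

For $d=f^v-f^{v'}$ we have $\mathcal E^v(d)=(\mathcal E^{v'}-\mathcal E^v)(f^{v'},d)$. Thus $\mathcal E(d)^{1/2}\le C\|v-v'\|\,|\lambda|_g$. Rayleigh monotonicity gives $\|R^v-R^{v'}\|\le C\|v-v'\|$. Since $\Theta$ is smooth and positive, $\sqrt{\kappa_{t,v}}$ is bounded and Lipschitz in $(t,v)$ in the supremum norm. These estimates give the second bound. ∎

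In particular, on $\{\|v\|\le L\}$ the drift of (10) is bounded and Lipschitz in the supremum norm, with constants depending only on $L$ and $D$.

**Lemma 5.** *Let $\Lambda\subset\mathbb R^V$ be finite. Put $\|f\|_\Lambda=\max_{\lambda\in\Lambda}|\lambda\cdot f|$, $\Gamma=\mathbb E\|\varphi\|_\Lambda$ and $\varsigma=\max_{\lambda\in\Lambda}|\lambda|_g$. Let $(M_t)_{t\le1}$ be a continuous local martingale in $\mathbb R^V$ with $M_0=0$, and put $M^*=\sup_t\|M_t\|_\Lambda$. Suppose that*
$$d\langle\lambda\cdot M\rangle_t\le|\lambda|_g^2\,d\alpha_t\quad\text{for all }\lambda\in\mathbb R^V,$$
*where $\alpha$ is continuous, adapted and nondecreasing, with $\alpha_0=0$.*

*(i) If $\alpha_1\le\ell^2$ for a constant $\ell>0$, then $\|M^*\|_{L^2}\le4\ell\Gamma$ and $\mathbb P\big(M^*\ge\ell(\Gamma+r)\big)\le e^{-r^2/(2\varsigma^2)}$ for $r>0$.*

*(ii) In general, $\mathbb EM^*\le C\,\Gamma\,\mathbb E\sqrt{\alpha_1}$, with $C$ universal.*

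*Proof.* (i) We use the classical device of completing a martingale to a Gaussian vector. The matrix $\ell^2g-\langle M\rangle_1$ is nonnegative definite. Given $M$, let $Y$ be centred Gaussian with this covariance. The process $\exp(i\lambda\cdot M+\frac12\langle\lambda\cdot M\rangle)$ is a bounded martingale, so $M_1+Y$ has the law of $\ell\varphi$. By Jensen's inequality, $\mathbb EF(M_1)\le\mathbb EF(\ell\varphi)$ for every convex $F$.

Gaussian concentration gives
$$\mathbb Ee^{s\|\varphi\|_\Lambda}\le e^{s\Gamma+s^2\varsigma^2/2},\qquad\operatorname{Var}\|\varphi\|_\Lambda\le\varsigma^2\le\tfrac\pi2\Gamma^2 .$$
Now apply Doob's inequalities to the submartingales $\|M_t\|_\Lambda$ and $e^{s\|M_t\|_\Lambda/\ell}$.

(ii) For $j\in\mathbb Z$ let $\tau_j=\inf\{t:\alpha_t>4^j\}\wedge1$. Then $M=\sum_j(M^{\tau_j}-M^{\tau_{j-1}})$. The $j$th term vanishes outside the event $\{\tau_{j-1}<1\}=\{\alpha_1>4^{j-1}\}$, which is known at time $\tau_{j-1}$. Applying (i) conditionally on this event gives
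$$\mathbb EM^*\le4\Gamma\sum_j2^j\,\mathbb P(\alpha_1>4^{j-1})\le C\,\Gamma\,\mathbb E\sqrt{\alpha_1}.\qquad∎$$

## 5. The flow stays bounded

The constants of Lemma 4 grow with $L$, so they control the flow directly only when the free field is small. We reduce to that case by gluing a fine net to a single point.

Let $N(\delta)$ be the largest size, over all $n$, of a subset of $V_n$ with mutual distances greater than $\delta$. It is finite because $Z$ is compact. Each $V_n$ is covered by $N(\delta)$ closed balls of radius $\delta$.

**Proposition 6.** *Under (G), $\sup_n\mathbb E\|\varphi_n\|<\infty$, and the variables $\sup_{t\le1}\|\xi^n_t\|$ are tight.*

*Proof.* We drop $n$ from the notation. All constants are independent of $n$. The first claim follows from $\mathbb E\|\varphi\|\le\omega(\delta)+N(\delta)\sqrt D$.

**Step 1: entropy.** A $\delta$-separated set of size $N(\delta)$ has at least $N(\delta)/N(\delta')$ points in one ball of radius $\delta'$. Sudakov's inequality gives $\delta\log\big(N(\delta)/N(\delta')\big)\le C\omega(\delta')^2$. Letting $\delta\to0$ and then $\delta'\to0$ yields
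$$\delta\log N(\delta)\to0.\tag{13}$$

**Step 2: gluing a net.** Let $S\ni o$ be a maximal $\delta$-separated set. Put $\chi=\sum_{s\in S}p_s$ and $\mathcal A_\delta=\{\operatorname{osc}\log\chi\le2\}$. We claim that there are $c,\delta_0>0$ such that
$$\mathbb E_o[\psi_z;\mathcal A_\delta^c]\le e^{-c/\delta}\qquad(z\in V,\ \delta\le\delta_0).\tag{14}$$
By (F2), $\mathbb E_o[\psi_s\mid\beta_{S^c}]=1$ for $s\in S$. So the left side of (14) equals $\mathbb E[\chi_z;\mathcal A_\delta^c]$.

Let $V/S$ be the network obtained by gluing $S$ to one vertex. By (F2), $\chi$ has the law of the field $\psi$ of $V/S$, rooted at the glued vertex. By (4), the left side of (14) is therefore the probability that $\operatorname{osc}u>2$ on $V/S$ *rooted at $z$*.

The free field of this rooted network is $\varphi^S-\varphi^S(z)$, where $\varphi^S=\varphi-\mathbb E[\varphi\mid\varphi_S]$. Choose $s(x)\in S$ within distance $\delta$ of $x$. Then
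$$\varphi^S(x)=\mathbb E\big[\varphi(x)-\varphi(s(x))\mid\varphi^S\big].$$
By Jensen's inequality, $\varphi^S-\varphi^S(z)$ has expected supremum norm at most $2\omega(\delta)$, and its variances are at most $4\delta$.

Run (10) on $V/S$, rooted at $z$, until time $1$ or until its norm reaches $1$. By Lemma 4, the drift contributes at most $2e^4\delta$, and Lemma 5(i) applies to the martingale part with $\ell=e^2$. Choose $\delta_0$ with $2e^4\delta_0\le\frac12$ and $2e^2\omega(\delta_0)\le\frac14$. Then the norm reaches $1$ with probability at most $e^{-r^2/(8\delta)}$, where $r=e^{-2}/4$. Proposition 3 now gives (14).

Since $\psi=\sum_s\psi_sp_s$ and $\chi=1$ on $S$, we also have
$$e^{-2}\min_S\psi\le\psi\le e^2\max_S\psi\quad\text{on }\mathcal A_\delta.\tag{15}$$

**Step 3: the maximum.** Let $\delta_j=2^{-j}\delta_0$, with nets $S_j$. For large $j$ we have $S_j=V$, and then $\mathcal A_{\delta_j}$ holds. Apply (15) at the first $j$ for which $\mathcal A_{\delta_j}$ holds:
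$$\max\psi\le e^2\sum_{z\in S_0}\psi_z+e^2\sum_{j\ge1}\sum_{z\in S_j}\psi_z\mathbf 1_{\mathcal A^c_{\delta_{j-1}}}.$$
By (13) and (14),
$$\mathbb E_o\max\psi\le e^2N(\delta_0)+e^2\sum_{j\ge1}N(\delta_j)e^{-c/(2\delta_j)}=:C_0<\infty.\tag{16}$$

**Step 4: the minimum.** Fix $\delta\le\delta_0$ and write $N=N(\delta)$. By (8), $(S,\check W)$ is the trace of $(W_{ab}\chi_a\chi_b)$. On $\mathcal A_\delta$ its resistance diameter is thus at most $e^4D$, so every cut has total conductance at least $1/(e^4D)$. Consequently the edges with $\check W_e\ge w_*:=1/(e^4DN^2)$ contain a spanning tree of $S$.

Apply (5) to the edges of this tree, conditionally on $\beta_{S^c}$. Together with (15), and (14) for $z=o$, this gives
$$\mathbb P_o(\|u\|>L+2)\le e^{-c/\delta}+\frac{N}{2w_*(\cosh(L/N)-1)} .$$
Taking $\delta$ small and then $L$ large shows that $\|u\|$ is tight.

**Step 5: all times.** The process $\max_xe^{\xi_t(x)}$ is a submartingale. By (16) and Doob's inequality,
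$$\mathbb P\big(\sup_{t\le1}\max\xi_t\ge L\big)\le C_0e^{-L}.$$
Suppose some coordinate reaches $-L$ by time $1$, and choose such a coordinate $x$ at the first such time. As $e^{\xi(x)}$ is a positive martingale, $\xi_1(x)\le-L+\log2$ with conditional probability at least $\frac12$. Hence
$$\mathbb P\big(\inf_{t\le1}\min\xi_t\le-L\big)\le2\,\mathbb P_o(\min u\le-L+\log2).$$
Step 4 finishes the proof. ∎

## 6. Convergence of the coefficients

This section is deterministic and does not use (G). Its notions of weak and strong convergence follow Kuwae and Shioya [KS].

The kernel (1) on $X$ is nonnegative definite, since $g_n\rightrightarrows g$. Let $\mathcal F$ be its reproducing kernel Hilbert space plus the constants. Let $\mathcal E(f)$ be the squared norm of $f-f(o)$. This is the resistance form of $X$. On $X$, as on each $V_n$,
$$\mathcal E(f,g_x)=f(x)-f(o),\qquad|f(x)-f(y)|^2\le\mathcal E(f)R(x,y).\tag{17}$$
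Moreover
$$\mathcal E(f)=\sup_\lambda\Big(2\sum_x\lambda_x(f(x)-f(o))-|\lambda|_g^2\Big),\tag{18}$$
where $\lambda$ is finitely supported, and $f\in\mathcal F$ exactly when this supremum is finite.

**Lemma 7.** *The space $\mathcal F$ is an algebra. There is a unique family of symmetric bilinear forms $\mathcal E[k]$ on $\mathcal F$, linear in the continuous symmetric kernel $k$, such that*
$$(\min k)\,\mathcal E\le\mathcal E[k]\le(\max k)\,\mathcal E$$
*and, for $\chi\in\mathcal F$,*
$$\mathcal E[\chi\otimes\chi](f,h)=\mathcal E(\chi f,\chi h)-\mathcal E(\chi,\chi fh).\tag{19}$$
*If $v_n\rightrightarrows v$, then $g_n^{v_n}\rightrightarrows g^v$, $R_n^{v_n}\rightrightarrows R^v$ and $A^n_{t,v_n}\rightrightarrows A_{t,v}$.*

*Proof.* Say that $f_n\to f$ *weakly* if $f_n\rightrightarrows f$ and $\sup_n\mathcal E_n(f_n)<\infty$. Then $f\in\mathcal F$ by (18). By (17) and Arzelà–Ascoli, any sequence with $f_n(o_n)$ and $\mathcal E_n(f_n)$ bounded has a weakly convergent subsequence.

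Say that $f_n\to f$ *strongly* if, in addition, $\mathcal E_n(f_n,h_n)\to\mathcal E(f,h)$ along any subsequence on which $h_n\to h$ weakly.

**Step 1: every $f\in\mathcal F$ is a strong limit.** By (17), $g_n(x_n,\cdot)\to g_x$ strongly when $x_n\to x$. Choose finite combinations $f^j$ of such functions and constants, with $f^j(o)=f(o)$ and $\mathcal E(f^j-f)\to0$. Let $f^j_n$ be the corresponding strong approximations.

If $j(n)\to\infty$ slowly enough, then $f_n=f_n^{j(n)}$ satisfies
$$\limsup_n\mathcal E_n(f_n-f^i_n)\le\mathcal E(f-f^i)\quad\text{for every }i.$$
By (17) and Cauchy–Schwarz, $f_n\to f$ strongly.

**Step 2: products.** Write $\bar f_e$ for the average of $f$ over the two ends of $e$. Since $\nabla(f\chi)=\bar f\,\nabla\chi+\bar\chi\,\nabla f$, products preserve weak convergence. So $\mathcal F$ is an algebra. The same rule gives
$$\mathcal E_n(f_n\chi_n,h_n)=\mathcal E_n(\chi_n,f_nh_n)+\mathcal E_n(f_n,\chi_nh_n)-2\sum_eW_e\,\bar h_{n,e}\,\nabla_ef_n\,\nabla_e\chi_n .$$
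If $f_n$ and $\chi_n$ converge strongly and $h_n\to0$ weakly, all three terms tend to zero. A general weakly convergent $h_n$ reduces to this case by subtracting a strong approximation of its limit. So products also preserve strong convergence.

**Step 3: weights.** Identity (19) holds on every network, edge by edge. Let $k=\sum_ic_i\,\chi^i\otimes\chi^i$ be a finite sum, and form $k_n$ from strong approximations of the $\chi^i$. Let $f_n\to f$ strongly and $h_n\to h$ weakly. By Step 2, $\mathcal E_n[k_n](f_n,h_n)$ converges to the expression prescribed by (19).

Taking $h_n=f_n$ shows that this expression satisfies the stated bounds. In particular, it does not depend on the representation of $k$. By Stone–Weierstrass, such $k$ are dense among continuous symmetric kernels. This proves existence and uniqueness of $\mathcal E[k]$. Uniform approximation then gives
$$\mathcal E_n[k_n](f_n,h_n)\to\mathcal E[k](f,h)\tag{20}$$
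whenever $k_n\rightrightarrows k$, $f_n\to f$ strongly and $h_n\to h$ weakly.

**Step 4: Green functions.** By the Riesz theorem there is a unique $g^v_x\in\mathcal F$ vanishing at $o$ with $\mathcal E^v(g^v_x,h)=h(x)-h(o)$ for all $h\in\mathcal F$. Let $x_n\to x$, and let $f_n\to g^v_x$ strongly with $f_n(o_n)=0$.

The functions $d_n=g_n^{v_n}(x_n,\cdot)-f_n$ have bounded energy. Along any subsequence on which $d_n\to d$ weakly, (20) gives
$$\mathcal E_n^{v_n}(d_n)=d_n(x_n)-\mathcal E_n^{v_n}(f_n,d_n)\to d(x)-\mathcal E^v(g^v_x,d)=0 .$$
Hence $g_n^{v_n}(x_n,\cdot)\to g^v_x$ strongly, and in particular $g_n^{v_n}\rightrightarrows g^v$.

Since $R^v(x,y)=g^v(x,x)+g^v(y,y)-2g^v(x,y)$, the resistances converge uniformly, and so do the kernels $\kappa$. One more application of (20) gives $A^n_{t,v_n}\rightrightarrows A_{t,v}$. ∎

## 7. Proof of Theorem 1: sufficiency

Assume (G). Constants below may depend on $L$, but not on $n$ or $k$.

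**Tightness.** Stop $\xi^n$ at time $1$ or when its norm reaches $L$. By Lemmas 4 and 5, the expected modulus $[\,\cdot\,]_\delta$ of the stopped field is at most $C(\omega(\delta)+\sqrt\delta)$. By Propositions 3 and 6, $(u_n)$ is therefore tight, and every subsequential limit is a continuous function on $X$.

**Euler approximation, uniformly in $n$.** Put $[t]=\lfloor kt\rfloor/k$. Let $\zeta=\zeta^{n,k}$ solve (10) with the same $B$, but with the coefficients evaluated at $([t],\zeta_{[t]})$. Let $\tau$ be the first time that $\|\xi\|$ or $\|\zeta\|$ reaches $L$, capped at $1$. Put
$$\Delta_t=\sup_{r\le t\wedge\tau}\|\xi_r-\zeta_r\| .$$

Lemmas 4 and 5(i), with $\sup_n\mathbb E\|\varphi_n\|<\infty$, give $\mathbb E\|\zeta_{r\wedge\tau}-\zeta_{[r]\wedge\tau}\|^2\le C/k$. Before $\tau$, the martingale part of $\xi-\zeta$ satisfies the hypothesis of Lemma 5 with
$$d\alpha_r=C\big(\Delta_r+1/k+\|\zeta_r-\zeta_{[r]}\|\big)^2dr .$$
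Apply Lemma 5(ii) on $[s\wedge\tau,t\wedge\tau]$, and use the Lipschitz bound on the drift:
$$\mathbb E\Delta_t\le\mathbb E\Delta_s+C\sqrt{t-s}\;\mathbb E\Delta_t+Ck^{-1/2}.$$
Since $\Delta\le2L$, iterating over intervals with $C\sqrt{t-s}\le\frac12$ gives $\mathbb E\Delta_1\le Ck^{-1/2}$.

If $\sup_{t\le1}\|\xi_t\|\le L-1$ and $\Delta_1<1$, then $\tau=1$. So Proposition 6 yields
$$\lim_{k\to\infty}\sup_n\mathbb P\big(\|\xi^n_1-\zeta^{n,k}_1\|>\varepsilon\big)=0\qquad(\varepsilon>0).\tag{21}$$

**Convergence for fixed $k$.** The sequence $(\zeta^{n,k}_{j/k})_j$ is the chain (2) on $V_n$. Let $v_n\rightrightarrows v$; by Tietze's theorem, every $v\in C(X)$ arises in this way.

By Lemma 4, $A^n_{t,v_n}\le Cg_n$ as quadratic forms. So the Gaussian fields with these covariances have expected modulus at most $C\omega(\delta)$. Their covariances converge by Lemma 7. Hence they converge uniformly in law to a continuous Gaussian field with covariance $A_{t,v}$.

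The proof of Lemma 4 also shows that $A_{t,v}$ is continuous in $v\in C(X)$. Thus (2) defines a Markov chain on $C(X)$. Induction on $j$, using Skorokhod's representation at each step, shows that $\zeta_1^{n,k}\to U^k_k$ uniformly in law as $n\to\infty$.

**Conclusion.** By (21), every subsequential limit of $u_n$ is the limit in law of $U^k_k$ as $k\to\infty$. So the limit is unique, which proves (b). The chain (2) is defined from $(X,R,o)$ alone, so the same is true of the law of $U$.

Now (F1), (7) and Lemma 7 give (c) and (3). The kernel is strictly positive because $g^U\ge0$. Its law does not depend on $o$, because $G_n$ does not depend on $o_n$. ∎

## 8. Proof of Theorem 1: necessity

Statement (c) implies (b) by the definition of $u_n$. Suppose that (b) holds and (G) fails. We pass to subsequences freely. Put $\Omega_n=1+\omega_n(D)$.

**Step 1: a small ball on which the free field oscillates.** There are $c>0$ and $\delta_n\to0$ with $\omega_n(\delta_n)\ge c\Omega_n$. If $\Omega_n$ is bounded, this is the failure of (G). If $\Omega_n\to\infty$, it follows from $\omega_n(D)\le2\omega_n(\delta)+2N(\delta)\sqrt D$.

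Choose $r_n\ge\delta_n$ with $r_n\to0$ and $\delta_n\log N(r_n)\to0$. Cover $V_n$ by $N(r_n)$ balls of radius $r_n$, and double their radii. Every pair at distance at most $\delta_n$ lies in one doubled ball $\mathcal B$. Apply Gaussian concentration to the maximum over such pairs in each ball:
$$\omega_n(\delta_n)\le\max_{\mathcal B}\mathbb E\operatorname{osc}_{\mathcal B}\varphi_n+\sqrt{2\delta_n\log N(r_n)} .$$
By symmetry of $\varphi_n$, there are $c_1>0$ and deterministic balls $\mathcal B_n$, with centres $y_n$ and radii $2r_n$, such that
$$\mathbb E\max_{x\in\mathcal B_n}\big(\varphi_n(y_n)-\varphi_n(x)\big)\ge c_1\Omega_n.\tag{22}$$

**Step 2: moving the root to $y_n$.** We may assume $y_n\ne o_n$, as otherwise there is nothing to move. By (9), $\psi_n(y_n)$ has conditional mean $1$ and conditional variance $1/w_n\le De^{3\|u_n\|}$. By (b), $1/w_n$ is tight. For all $K,T>0$,
$$\mathbb E[\psi_n(y_n);\psi_n(y_n)>K]\le\mathbb P(1/w_n>T)+(1+T)/K .$$
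So the variables $\psi_n(y_n)$ are uniformly integrable. By (b) and (4),
$$\operatorname{osc}_{\mathcal B_n}u_n\to0\quad\text{in probability, also with root }y_n.\tag{23}$$

**Step 3: comparison at a short time.** Run (10) with root $y_n$. Put $\eta_s(x)=\sigma_{0,0}(x)\cdot B_s$, which has the law of $\sqrt s\,(\varphi_n-\varphi_n(y_n))$. Fix a small $\varepsilon>0$ and put $t=\varepsilon^2/\Omega_n^2$. Let $\tau$ be the first time that $\|\xi\|=1$, capped at $t$.

Lemmas 4 and 5(i) give $\mathbb E\sup_{s\le\tau}\|\xi_s\|\le C\varepsilon$, and hence $\mathbb P(\tau<t)\le C\varepsilon$. Lemmas 4 and 5(ii) then give
$$\mathbb E\|\xi_\tau-\eta_\tau\|\le C\,\Omega_n\sqrt t\,\Big(t+\mathbb E\sup_{s\le\tau}\|\xi_s\|\Big)+Ct\le C\varepsilon^2 .$$
Here $C$ depends only on $D$.

By (22), $\max_{\mathcal B_n}(-\eta_t)$ has mean at least $c_1\varepsilon$. Its variance is at most $2r_n$. So for $\varepsilon$ small and fixed, and $n$ large,
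$$\mathbb P\big(\min_{\mathcal B_n}\xi_t\le-c_1\varepsilon/2\big)\ge\tfrac12 .$$

On this event choose a minimiser $x$ at time $t$. Markov's inequality for the positive martingale $e^{\xi(x)}$ gives
$$\mathbb P\big(\min_{\mathcal B_n}\xi_1\le-c_1\varepsilon/4\big)\ge\tfrac12\big(1-e^{-c_1\varepsilon/4}\big).$$
Since $\xi_1(y_n)=0$, this contradicts (23) and Proposition 3. ∎

## 9. Proof of Corollary 2

By Skorokhod's theorem we may assume that, almost surely, $u_n\rightrightarrows U$ and $\gamma_n\to\gamma$. Then $G_n\rightrightarrows\mathcal G$.

**1.** By (17), $Q^{1/2}$ is a Hilbert norm on $e^U\mathcal F$ that dominates a multiple of the supremum norm. This space is dense in $C(X)$, and it embeds injectively in $L^2(m)$. Thus $Q$ is closed and densely defined.

Formula (3) gives $Q(f,\mathcal G(x,\cdot))=f(x)$. So the inverse of the associated operator has kernel $\mathcal G$, and is compact. For the eigenvalue bounds, write $f=e^Uh$ in the min–max principle and use Lemma 7. For the lower bound, drop the term $2\gamma f(o)^2$. For the upper bound, impose $h(o)=0$, which costs one dimension.

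**2.** Choose maps $T_n,T:[0,1]\to Z$ with laws $m_n,m$ such that $T_n\to T$ almost everywhere. The kernels $G_n(T_ns,T_ns')$ converge to $\mathcal G(Ts,Ts')$ in $L^2([0,1]^2)$, so their eigenvalues converge. Their nonzero eigenvalues are the reciprocals of those of $m_n^{-1}H_n$ and of $\mathcal H$, respectively.

**3.** On a network, $\mathbb Ee^{-\langle\nu,G\nu\rangle/2}=e^{-\langle\nu,1\rangle}$ for all $\nu\ge0$ [LW, Theorem 2.2; SZ, Lemma 4]. Scaling $\nu$ identifies the law of $\langle\nu,G\nu\rangle$ as that of $\langle\nu,1\rangle^2/(2\gamma)$. Push the given measure to $V_n$ by a nearest-point map, and pass to the limit.

**4.** Let $m_n$ be uniform on $V_n$. Given $u_n$, the sped-up process is the Markov process associated with $(V_n,R_n^{u_n},e^{2u_n}m_n)$. By Lemma 7, $R_n^{u_n}\rightrightarrows R^U$. The limit is bi-Lipschitz equivalent to $R$, and it is a resistance metric because the traces on finite sets converge. Also $e^{2u_n}m_n\to e^{2U}m$ weakly.

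Hence these rooted measured spaces, with their inclusions into $Z$, converge in the spatial Gromov–Hausdorff–Prokhorov sense. Croydon's theorem [C, Theorem 1.2 and Section 7] states that, for compact resistance spaces with finite measures of full support, this implies convergence in law of the embedded processes. Averaging over the environment finishes the proof. ∎
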